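\documentclass[11pt,reqno]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\Y}{\mathcal Y}
\newcommand{\R}{\mathbb R}

\title{Stability of Mixed-Regime Flows in Porous Media\\ from the Energy Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A slightly compressible fluid that passes through the pre-Darcy, Darcy and
post-Darcy regimes is described by a parabolic equation which degenerates for
both small and large pressure gradients. Celik, Hoang, Ibragimov and Kieu proved
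that its solutions depend continuously on the initial data, the boundary data
and the coefficients, for all time and as time tends to infinity. We obtain all
of these estimates from one short comparison argument. The conductivity is never
differentiated, and the energy inequality replaces the pointwise-in-time
gradient bounds. As a result, the estimates hold for weak solutions and involve
fewer norms of the data. The H\"older exponent with respect to the coefficients
is doubled.
\end{abstract}

\section{Introduction and the models}\label{intro}

Darcy's linear relation between the velocity $v$ and the pressure gradient
$\nabla p$ is accurate only at moderate speeds. Slow flows follow an Izbash law,
in which $|\nabla p|$ is proportional to $|v|^{1-\alpha}$ with $0<\alpha<1$.
Fast flows follow a generalized Forchheimer law
\[
|\nabla p|=G_F(|v|),\qquad G_F(s)=\sum_{j=0}^N a_js^{1+\alpha_j}.
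\]
Here $N\ge1$, $0=\alpha_0<\dots<\alpha_N$, all $a_j\ge0$, and $a_0,a_N>0$.
Celik, Hoang, Ibragimov and Kieu \cite{CHIK} combined the three regimes in one
law $v=-K(|\nabla p|)\nabla p$. For a slightly compressible fluid they arrived
at the reduced equation
\begin{equation}\label{pde}
p_t=\nabla\cdot\big(K(|\nabla p|)\nabla p\big).
\end{equation}
To list their conductivities, put $K_F(\xi)=G_F^{-1}(\xi)/\xi$ and
\[
\beta_1=\frac{\alpha}{1-\alpha},\qquad \beta_2=\frac{\alpha_N}{1+\alpha_N},
\qquad q=2-\beta_2\in(1,2),\qquad r=2+\beta_1>2 .
\]

\textbf{Model 1.} $\bar K(\xi)$ equals $M_1\xi^{\beta_1}$ on $[0,Z_1)$, $M_2$ on
$[Z_1,Z_2]$, and $K_F(\xi)$ on $(Z_2,\infty)$. The constants are positive and
are matched so that $\bar K$ is continuous.

\textbf{Model 2.} $K_I(\xi,\vec a)=G_I^{-1}(\xi)/\xi$, where
$G_I(s)=\sum_{j=-1}^Na_js^{1+\alpha_j}$ with $\alpha_{-1}=-\alpha$, and $\vec a$
belongs to
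\[
S=\{(a_{-1},\dots,a_N):\ a_{-1},a_N>0,\ a_0,\dots,a_{N-1}\ge0\}.
\]

\textbf{Model 3.}
$\hat K(\xi)=b_0\xi^{\beta_1}(1+b_1\xi^{\beta_1})^{-1}(1+b_2\xi^{\beta_2})^{-1}$
with $b_0,b_1,b_2>0$.

\textbf{Model 4.}
$K_M(\xi)=K_F(\xi)\,\bar k\xi^{\beta_1}(1+\bar k\xi^{\beta_1})^{-1}$ with
$\bar k>0$.

\smallskip
All four functions take the value $0$ at $\xi=0$.

The main result of \cite{CHIK} is the stability of \eqref{pde}. It has two
parts: continuous dependence on the initial and boundary data
\cite[Theorem 4.2]{CHIK}, and structural stability of Model~2 with respect to
$\vec a$ \cite[Theorem 5.2]{CHIK}. The method goes back to the study of
Forchheimer flows in \cite{ABHI,HI}; see also \cite{CH} for heterogeneous media.
One differentiates $K$ in $\xi$ and in $\vec a$ to obtain a monotonicity and a
perturbed monotonicity. These yield differential inequalities whose damping
coefficient is a negative power of $1+\sum_i\|\nabla p_i(t)\|_{L^q}$. The
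gradients must therefore be bounded at every instant, which takes a second
energy estimate and a uniform Gronwall argument. In a different direction,
\cite{DET} proves convergence under perturbations of the data for a wide class
of degenerate equations, by compactness on bounded time intervals. We know of no
later simplification of the proof in \cite{CHIK}.

Our argument avoids the gradient bounds. We write the monotonicity with a free
parameter $\lambda$, so that the gradients leave the damping coefficient and
appear only in an additive error $\lambda^r\|\nabla p_i\|_{L^q}^q$. By the
energy inequality, $\|\nabla p_i\|_{L^q}^q$ is bounded by the data plus a time
derivative. If $\lambda$ is nonincreasing in time, that derivative costs only
one endpoint term. A single choice of $\lambda$ then handles the boundary data
and the coefficients together, for finite time and in the limit.

Several ingredients are known. The monotonicity inequality \eqref{mono} appears
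in \cite{ABHI} for Forchheimer flows and, in an equivalent form, in \cite{DE}
for Orlicz growth. Inequalities with a free parameter, and relative
perturbations of the flux, are standard in local comparison estimates; see
\cite[Sections 2.2 and 3]{OO}. The energy identities and the data function $f$
below are those of \cite{CHIK}. What we add is the way they are combined in
Proposition~\ref{key}, together with the scaling proof of Lemma~\ref{coef}. No
result from these papers is assumed.

Section~\ref{basic} isolates two properties of $K$ and derives the pointwise
inequality that we need. Section~\ref{ibvp} contains the energy estimate.
Sections~\ref{depend} and~\ref{struct} prove the two parts of the main result,
as Theorems~\ref{main} and~\ref{stab}. For completeness,
subsection~\ref{gradsec} and Corollary~\ref{small} also recover the gradient and
small-data theorems of \cite{CHIK}. They play no part in the stability proofs.

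\section{Basic inequalities for the conductivity}\label{basic}

\begin{definition}
A continuous function $K$ on $[0,\infty)$ is \emph{admissible}, with constant
$L\ge1$, if
\begin{itemize}
\item[(K1)] $L^{-1}K_*(\xi)\le K(\xi)\le LK_*(\xi)$ for $\xi>0$, where
$K_*(\xi)=\min\{\xi^{r-2},\xi^{q-2}\}$;
\item[(K2)] $\xi^{2-q}K(\xi)$ is nondecreasing.
\end{itemize}
\end{definition}

The flux is denoted by $A(y)=K(|y|)y$ for $y\in\R^n$. By (K2), the function
$\xi K(\xi)$ is nondecreasing. By (K1),
\begin{equation}\label{growth}
|A(y)|\le L|y|^{q-1},\qquad A(y)\cdot y\ge L^{-1}(|y|^q-1).
\end{equation}

\begin{lemma}\label{models}
The conductivities of Models 1--4 are admissible. In Model 2, one constant $L$
serves for all $\vec a$ in a compact subset of $S$.
\end{lemma}

\begin{proof}
Write $\asymp$ for two-sided bounds with positive constants. Each power in $G_I$
is at most the larger of the two extreme powers. Hence
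\begin{equation}\label{Gsize}
G_I(s)\asymp\max\{s^{1-\alpha},s^{1+\alpha_N}\},
\end{equation}
uniformly on compact subsets of $S$. Since $1/(1-\alpha)=r-1$ and
$1/(1+\alpha_N)=q-1$, inversion gives
$G_I^{-1}(\xi)\asymp\min\{\xi^{r-1},\xi^{q-1}\}$. This is (K1). With
$s=G_I^{-1}(\xi)$ we have
\[
\xi^{2-q}K_I(\xi)=s\,\xi^{1-q}=\Big(\sum_j a_js^{\alpha_j-\alpha_N}\Big)^{1-q}.
\]
The sum is nonincreasing in $s$ and $1-q<0$, so (K2) holds.

The same computation shows that $K_F\asymp\min\{1,\xi^{q-2}\}$ and that $K_F$
satisfies (K2). The function $b_0/(1+b_2\xi^{\beta_2})$ also has these two
properties. Both $\hat K$ and $K_M$ are the product of such a function with a
nondecreasing factor $\asymp\min\{\xi^{r-2},1\}$, so they are admissible.
Finally, $\bar K$ is continuous and satisfies (K1) and (K2) on each of its three
pieces.
\end{proof}

From now on, $c$ and $C$ denote positive constants that depend only on $q$, $r$,
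$L$ and the domain $U$ of the next section. Constants with a subscript are of
the same kind but keep their values within a proof.

\begin{lemma}\label{point}
Let $K_1,K_2$ be admissible with constant $L$ and fluxes $A_1,A_2$. Suppose that
\begin{equation}\label{close}
|K_1-K_2|\le\eps K_1\quad\text{on }[0,\infty)
\end{equation}
for some $\eps\ge0$. Then for all $y,z\in\R^n$ and $\lambda>0$,
\begin{equation}\label{pointwise}
\big(A_1(y)-A_2(z)\big)\cdot(y-z)\ge c\lambda^{r-q}|y-z|^q
-C(\lambda^r+\eps^2)(1+|y|^q+|z|^q).
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi=\max\{|y|,|z|\}$, $\eta=\min\{|y|,|z|\}$ and $d=|y-z|$. We may assume
$\xi>0$. We first check that
\begin{equation}\label{mono}
\big(A_1(y)-A_1(z)\big)\cdot(y-z)\ge\tfrac{q-1}2K_1(\xi)d^2 .
\end{equation}
For fixed $|y|$ and $|z|$, both sides are affine in
$y\cdot z\in[-\xi\eta,\xi\eta]$, so it suffices to consider the two endpoints.
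If $y\cdot z=\xi\eta$, then $d=\xi-\eta$. By (K2) and the concavity of
$x^{q-1}$,
\[
\xi K_1(\xi)-\eta K_1(\eta)\ge \xi K_1(\xi)\big(1-(\eta/\xi)^{q-1}\big)
\ge(q-1)K_1(\xi)d .
\]
If $y\cdot z=-\xi\eta$, then $d=\xi+\eta$ and
$\xi K_1(\xi)+\eta K_1(\eta)\ge\frac12K_1(\xi)d$. In each case, multiplication
by $d$ gives \eqref{mono}.

Next, $|A_1(z)-A_2(z)|\le\eps\xi K_1(\xi)$ by \eqref{close}. By \eqref{mono} and
Cauchy's inequality, the left side of \eqref{pointwise} is at least
\[
K_1(\xi)\big(\tfrac{q-1}2d^2-\eps\xi d\big)\ge cK_1(\xi)d^2-C\eps^2\xi^q .
\]
Put $\omega=\max\{1,\xi\}$, so that $K_*(\xi)=\xi^{r-2}\omega^{q-r}$. We have
$\xi\ge d/2$, and $x^r\ge\lambda^{r-q}x^q-\lambda^r$ for $x\ge0$ (consider
$x\le\lambda$ and $x>\lambda$). Therefore
\[
K_1(\xi)d^2\ge c\,\omega^q(d/\omega)^r\ge c\big(\lambda^{r-q}d^q-\lambda^r\omega^q\big).
\]
Since $\xi^q\le\omega^q\le1+|y|^q+|z|^q$, inequality \eqref{pointwise} follows.
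\end{proof}

\section{The IBVP and its a priori estimates}\label{ibvp}

Let $U\subset\R^n$ be a bounded Lipschitz domain. We write $\|\cdot\|$ and
$\|\cdot\|_q$ for the norms of $L^2(U)$ and $L^q(U)$. As in \cite{CHIK}, we
assume the \emph{Degree Condition} $q\ge 2n/(n+2)$. It gives the
Poincar\'e--Sobolev inequality
\begin{equation}\label{PS}
\|\varphi\|\le C\|\nabla\varphi\|_q\quad\text{for }\varphi\in X=W^{1,q}_0(U).
\end{equation}

For an admissible $K$, consider the initial boundary value problem (IBVP)
\begin{equation}\label{IBVP}
p_t=\nabla\cdot A(\nabla p)\ \text{ in }U\times(0,\infty),\qquad
p=\Psi\ \text{ on }\partial U\times(0,\infty),\qquad p(0)=p_0 .
\end{equation}
Here $\Psi\in C([0,\infty);H^1(U))\cap C^1([0,\infty);L^2(U))$ is an extension
of the boundary data. A \emph{solution} satisfies the equation in the sense of
distributions, with
\[
\bar p=p-\Psi\in C([0,\infty);L^2(U))\cap L^q_{\rm loc}([0,\infty);X).
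\]
By \eqref{growth}, $\bar p_t\in L^{q'}_{\rm loc}([0,\infty);X^*)$, where
$q'=q/(q-1)$. We use the usual chain rule \cite[Proposition III.1.2]{Sho}: if
$\varphi\in L^q(0,T;X)$ and $\varphi_t\in L^{q'}(0,T;X^*)$, then $\|\varphi\|^2$
is absolutely continuous with derivative $2\langle\varphi_t,\varphi\rangle$.
Differential inequalities are understood to hold almost everywhere.

The size of the boundary data is measured by
\[
f(t)=\|\nabla\Psi(t)\|^2+\|\Psi_t(t)\|^{q'},\qquad f^*(t)=\max_{[0,t]}f .
\]

\subsection{Energy estimates}

\begin{theorem}\label{energy}
Every solution satisfies
\begin{equation}\label{en}
\frac d{dt}\|\bar p\|^2+L^{-1}\|\nabla p\|_q^q\le C(1+f).
\end{equation}
Moreover, for all $t\ge 0$,
\begin{equation}\label{L2}
\|\bar p(t)\|^2\le\|\bar p(0)\|^2+C\big(1+f^*(t)^{2/q}\big),\qquad
\limsup_{t\to\infty}\|\bar p\|^2\le C\big(1+\limsup_{t\to\infty}f^{2/q}\big).
\end{equation}
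\end{theorem}

\begin{proof}
Testing the equation with $\bar p$ gives
\begin{equation}\label{ident}
\frac12\frac d{dt}\|\bar p\|^2+\int_UA(\nabla p)\cdot\nabla p\,dx
=\int_UA(\nabla p)\cdot\nabla\Psi\,dx-\int_U\Psi_t\bar p\,dx .
\end{equation}
Note that $\|\nabla\Psi\|_q^q\le C(1+f)$. By \eqref{growth}, \eqref{PS} and
Young's inequality, the right side of \eqref{ident} is at most
\[
L\|\nabla p\|_q^{q-1}\|\nabla\Psi\|_q+C\|\Psi_t\|\big(\|\nabla p\|_q+\|\nabla\Psi\|_q\big)
\le\frac1{2L}\|\nabla p\|_q^q+C(1+f).
\]
The lower bound in \eqref{growth} now gives \eqref{en}.

By \eqref{en} and \eqref{PS}, we have
$\frac d{dt}\|\bar p\|^2\le C(1+f)-c\|\bar p\|^q$. Thus, on an interval where
$f\le F$, the function $\|\bar p\|^2$ decreases at rate at least $1$ while it
exceeds $C(1+F^{2/q})$. Apply this on $[0,t]$ with $F=f^*(t)$, and on a
half-line with any $F>\limsup f$, to obtain \eqref{L2}.
\end{proof}

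\subsection{Gradient estimates}\label{gradsec}

Theorems \ref{main} and \ref{stab} do not use this subsection. As in
\cite{CHIK}, we assume here enough regularity to test with $\bar p_t$. It
suffices that $\bar p_t\in L^1_{\rm loc}([0,\infty);X)$ and
$\nabla\Psi_t\in L^2_{\rm loc}([0,\infty);L^2(U))$. Set
\[
h=\|\nabla\Psi\|^2+\|\Psi_t\|^2+\|\nabla\Psi_t\|^2,\qquad t_-=\max\{t-1,0\},
\qquad B(t)=\|\bar p(t_-)\|^2+\int_{t_-}^th\,d\tau .
\]

\begin{theorem}\label{grad}
One has
\begin{align}
\|\nabla p(t)\|_q^q+\int_{t-1/2}^t\|\bar p_t\|^2d\tau
&\le C\big(B(t)+B(t)^{q/r}\big)&&\text{for }t\ge1,\label{g1}\\
\|\nabla p(t)\|_q^q&\le C\big(1+B(t)+\|\nabla p(0)\|_q^q\big)&&\text{for }0\le t<1.\label{g2}
\end{align}
\end{theorem}

\begin{proof}
This is the usual uniform Gronwall argument. Let
\[
Q=\int_UK(|\nabla p|)|\nabla p|^2dx,\qquad
H=\int_U\int_0^{|\nabla p|}K(s)s\,ds\,dx .
\]
Since $sK(s)$ is nondecreasing and $K\le L$, we have $H\le Q$ and
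$\|A(\nabla p)\|^2\le LQ$. Identity \eqref{ident}, and the equation tested with
$\bar p_t$, give respectively
\[
\frac d{dt}\|\bar p\|^2+Q\le\|\bar p\|^2+Ch,\qquad
H'+\frac12\|\bar p_t\|^2\le Q+Ch .
\]
The first inequality implies $\int_{t_-}^tQ\,d\tau\le CB(t)$. Integrate the
second over $[t_-,t]$, with the weight $\tau-t_-$ if $t\ge1$ and with no weight
if $t<1$. The results are
\[
H(t)+\frac14\int_{t-1/2}^t\|\bar p_t\|^2d\tau\le CB(t)\quad(t\ge1),\qquad
H(t)\le H(0)+CB(t)\quad(t<1).
\]
By (K1), $H\asymp\int_U\min\{|\nabla p|^r,|\nabla p|^q\}dx$. Hence
$H\le C\|\nabla p\|_q^q$. H\"older's inequality on the set $\{|\nabla p|\le1\}$
also gives $\|\nabla p\|_q^q\le C(H+H^{q/r})$. Both estimates follow.
\end{proof}

Since $B^{q/r}\le1+B$ and $h\le1+f+\|\nabla\Psi_t\|^2$, Theorem \ref{grad} and
\eqref{L2} yield
\begin{align*}
\|\nabla p(t)\|_q^q&\le C\Big(1+\|\bar p(0)\|^2+\mathbf 1_{\{t<1\}}\|\nabla p(0)\|_q^q
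+f^*(t)^{2/q}+\int_{t_-}^t\|\nabla\Psi_t\|^2d\tau\Big),\\
\limsup_{t\to\infty}\|\nabla p\|_q^q&\le C\Big(1+\limsup_{t\to\infty}f^{2/q}
+\limsup_{t\to\infty}\int_{t-1}^t\|\nabla\Psi_t\|^2d\tau\Big).
\end{align*}
Together with \eqref{g1}, these imply the bounds in
\cite[Theorems 3.7, 3.9 and Corollary 3.10]{CHIK}.

\section{Continuous dependence on the data}\label{depend}

Let $K_1,K_2$ be as in Lemma \ref{point}. For $i=1,2$, let $p_i$ solve
\eqref{IBVP} with conductivity $K_i$ and boundary data $\Psi_i$, and define
$\bar p_i$, $f_i$, $f_i^*$ accordingly. The problem of continuous dependence on
the data is the case $K_1=K_2$, $\eps=0$. Put
\[
\Phi=\Psi_1-\Psi_2,\qquad \bar P=\bar p_1-\bar p_2,\qquad
D=\|\Phi_t\|+\|\nabla\Phi\|_q,
\]
\[
w=\|\bar P\|^2,\qquad u=\|\bar p_1\|^2+\|\bar p_2\|^2 .
\]

\begin{proposition}\label{key}
Let $0\le T_0\le T_1$ and $\mu>0$. Let $Y:[T_0,T_1]\to[1,\infty)$ be a
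nondecreasing function such that
\begin{equation}\label{hyp}
u+f_1+f_2\le Y,\qquad Y^{r/q}\big(\eps^2+Y^{-1/2}D\big)\le\mu^r
\quad\text{on }[T_0,T_1].
\end{equation}
Then
\begin{equation}\label{keyest}
w(T_1)\le C\mu^2+\max\Big\{0,\ w(T_0)-\mu^r\int_{T_0}^{T_1}Y^{1-r/q}d\tau\Big\}.
\end{equation}
\end{proposition}

\begin{proof}
Define the nonincreasing function $\lambda=\mu Y^{-1/q}$. We only consider times
at which $w\ge2\mu^2$. At such times $\mu^2\le w/2\le u\le Y\le Y^{2/q}$, so
$\lambda\le1$. With \eqref{hyp}, this gives
\begin{equation}\label{lam}
\eps^2\le\lambda^r,\qquad D\le\lambda^rY^{1/2},\qquad D^q\le\lambda^qY,
\qquad \lambda^ru\le\lambda^2Y^{2/q}=\mu^2 .
\end{equation}

Let $J=A_1(\nabla p_1)-A_2(\nabla p_2)$ and
$V=1+\|\nabla p_1\|_q^q+\|\nabla p_2\|_q^q$. Subtracting the two equations and
testing with $\bar P$, we get
\[
\frac12w'+\int_UJ\cdot\nabla(p_1-p_2)\,dx
=\int_UJ\cdot\nabla\Phi\,dx-\int_U\Phi_t\bar P\,dx .
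\]
By \eqref{growth}, H\"older's inequality and \eqref{lam}, the right side is at
most
\[
C\big(V^{1-1/q}+w^{1/2}\big)D\le C\big(V^{1/2}+Y^{1/2}\big)\lambda^rY^{1/2}
\le C\lambda^r(V+Y).
\]
By \eqref{PS}, $w^{q/2}\le C(\|\nabla(p_1-p_2)\|_q^q+D^q)$. So Lemma \ref{point}
and \eqref{lam} show that the integral on the left is at least
$c\lambda^{r-q}w^{q/2}-C\lambda^r(V+Y)$. Hence
\[
w'\le-c\lambda^{r-q}w^{q/2}+C\lambda^r(V+Y).
\]
The energy inequality \eqref{en} gives $V\le CY-Lu'$. Since
$\lambda^{r-q}=\lambda^rY/\mu^q$, we obtain
\[
w'\le\lambda^rY\big(C_1-c_1(w/\mu^2)^{q/2}\big)-C_2\lambda^ru' .
\]
Fix $C_0\ge2$ with $c_1C_0^{q/2}\ge C_1+1$. Then
\begin{equation}\label{ode}
w'\le-\lambda^rY-C_2\lambda^ru'\quad\text{wherever }w\ge C_0\mu^2 .
\end{equation}

If $w(T_1)\le C_0\mu^2$, there is nothing to prove. Otherwise, let $[t_0,T_1]$
be the largest interval in $[T_0,T_1]$ that ends at $T_1$ and on which
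$w\ge C_0\mu^2$. The function $\lambda^r$ is positive and nonincreasing. By the
second mean value theorem for integrals, there is $t_1\in[t_0,T_1]$ with
\[
-\int_{t_0}^{T_1}\lambda^ru'\,d\tau=\lambda(t_0)^r\big(u(t_0)-u(t_1)\big)\le\mu^2,
\]
where we used $u\ge0$ and \eqref{lam}. Integrating \eqref{ode} therefore gives
\[
w(T_1)\le w(t_0)-\mu^r\int_{t_0}^{T_1}Y^{1-r/q}d\tau+C_2\mu^2 .
\]
Either $t_0=T_0$ or $w(t_0)=C_0\mu^2$. In both cases \eqref{keyest} follows.
\end{proof}

To state the estimates in terms of the data alone, let
\begin{equation}\label{Ydef}
\Y(t)=1+\sum_{i=1,2}\big(\|\bar p_i(0)\|^2+f_i^*(t)^{2/q}\big),\qquad
\Y_\infty=1+\sum_{i=1,2}\limsup_{t\to\infty}f_i(t)^{2/q},
\end{equation}
and let $\mathcal D=\limsup_{t\to\infty}D(t)$.

\begin{theorem}\label{main}
\
\begin{enumerate}
\item[\rm(i)] For all $t\ge0$,
\[
\|\bar P(t)\|^2\le\|\bar P(0)\|^2
+C\Big\{\max_{[0,t]}\Y^{\frac rq-\frac12}D\Big\}^{2/r}
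+C\,\Y(t)^{2/q}\eps^{4/r}.
\]
\item[\rm(ii)] If $\Y_\infty<\infty$, then
\[
\limsup_{t\to\infty}\|\bar P(t)\|^2\le
C\Big\{\Y_\infty^{\frac rq-\frac12}\mathcal D\Big\}^{2/r}+C\,\Y_\infty^{2/q}\eps^{4/r}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By \eqref{L2}, $u+f_1+f_2\le C_1\Y$ for some $C_1\ge1$. Apply Proposition
\ref{key} on $[0,t]$ with $Y=C_1\Y$, and let $\mu^r$ decrease to
$\max_{[0,t]}Y^{r/q}(\eps^2+Y^{-1/2}D)$.

(ii) We may assume $\mathcal D<\infty$. By \eqref{L2}, the constant
$Y=C_2\Y_\infty$, with a suitable $C_2\ge1$, bounds $u+f_1+f_2$ for large times.
Take any $\mu>0$ with $\mu^r>Y^{r/q}(\eps^2+Y^{-1/2}\mathcal D)$. Then
\eqref{hyp} holds on some half-line $[T_0,\infty)$. The integral in
\eqref{keyest} tends to infinity with $T_1$, so $\limsup w\le C\mu^2$. Now let
$\mu$ decrease to its lower bound.
\end{proof}

\begin{remark}\label{compare}
For any of Models 1--4, take $\eps=0$ and note that
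$\frac rq-\frac12=\frac{\beta_1+\beta_2}{2-\beta_2}+\frac12$ and
$\frac2r=\frac2{2+\beta_1}$. The estimates of \cite[Theorem 4.2]{CHIK} are then
(i) and (ii) with the following replacements.
\begin{itemize}
\item Running maxima are replaced by continuous increasing majorants.
\item $D$ is replaced by $D+\|\nabla\Phi\|_{L^r}^r$.
\item $\Y$ is replaced by a function $\widetilde{\Y}\ge\Y$, which also contains
$\|\nabla p_i(0)\|_q^q$ and time integrals of $\|\nabla\Psi_{i,t}\|^2$.
\item $\Y_\infty$ is replaced by the number
\[
1+\widetilde{\mathcal K}=1+\Big(\sum_i\limsup_{t\to\infty}f_i\Big)^{2/q}
+\sum_i\limsup_{t\to\infty}\int_{t-1}^t\|\nabla\Psi_{i,t}\|^2d\tau\ \ge\ \Y_\infty .
\]
\end{itemize}
Each replacement can only enlarge the right side. Thus Theorem \ref{main}
implies that theorem in full.
\end{remark}

Comparison with the zero solution gives the small-data results
\cite[Theorems 3.4, 3.8 and Corollary 3.10]{CHIK}, with rates.

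\begin{corollary}\label{small}
Let $p$ solve \eqref{IBVP}, let $0\le\delta\le1$, and assume
$\limsup_{t\to\infty}(\|\nabla\Psi\|+\|\Psi_t\|)\le\delta$. Then
$\limsup_{t\to\infty}\|\bar p\|^2\le C\delta^{2/r}$. If, in the setting of
subsection \ref{gradsec}, also
$\limsup_{t\to\infty}\int_{t-1}^t\|\nabla\Psi_t\|^2d\tau\le\delta^2$, then
$\limsup_{t\to\infty}\|\nabla p\|_q^q\le C\delta^{2q/r^2}$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main}(ii) with $p_1=p$, $p_2=\Psi_2=0$ and $\eps=0$. Here
$\Y_\infty\le C$ and $\mathcal D\le C\delta$, which gives the first claim. Under
the additional assumption, $\limsup B\le C\delta^{2/r}$, and \eqref{g1} applies.
\end{proof}

\section{Structural stability}\label{struct}

We turn to Model 2, with the exponents fixed. Let $\mathcal R$ be a compact
subset of $S$. Constants may now depend on $N$, on an upper bound for the
coefficients in $\mathcal R$, and on a positive lower bound for $a_{-1}$ and
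$a_N$ in $\mathcal R$. For $\vec a^{(1)},\vec a^{(2)}\in\mathcal R$, write
$K_i=K_I(\cdot,\vec a^{(i)})$. By Lemma \ref{models}, these are admissible with
a common constant. Only \eqref{close} remains to be checked.

\begin{lemma}\label{coef}
Condition \eqref{close} holds with $\eps=C|\vec a^{(1)}-\vec a^{(2)}|$.
\end{lemma}

\begin{proof}
Let $\delta=|\vec a^{(1)}-\vec a^{(2)}|$, and let $G_i$ be the function $G_I$
with coefficients $\vec a^{(i)}$. By \eqref{Gsize},
\[
|G_1(s)-G_2(s)|\le(N+2)\delta\max\{s^{1-\alpha},s^{1+\alpha_N}\}
\le C_1\delta\min\{G_1(s),G_2(s)\}.
\]
Put $\theta=(1+C_1\delta)^{1/(1-\alpha)}\ge1$. Every exponent in $G_1$ is at
least $1-\alpha$, so
\[
G_1(\theta s)\ge(1+C_1\delta)G_1(s)\ge G_2(s).
\]
Taking $s=G_2^{-1}(\xi)$ gives $G_1^{-1}(\xi)\le\theta G_2^{-1}(\xi)$, that is,
$K_1\le\theta K_2$. By symmetry, $K_2\le\theta K_1$. Hence
$|K_1-K_2|\le(\theta-1)K_1$. Finally, $\theta-1\le C\delta$ because $\delta$ is
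bounded.
\end{proof}

Let $p_i$ solve \eqref{IBVP} with conductivity $K_i$ and the same boundary data
$\Psi$. Put $P=p_1-p_2$, and define $\Y$, $\Y_\infty$ by \eqref{Ydef} with
$f_1=f_2=f$.

\begin{theorem}\label{stab}
\
\begin{enumerate}
\item[\rm(i)] For all $t\ge0$,
\[
\|P(t)\|^2\le\|P(0)\|^2+C\,\Y(t)^{\frac2{2-\beta_2}}
|\vec a^{(1)}-\vec a^{(2)}|^{\frac4{2+\beta_1}}.
\]
\item[\rm(ii)] If $\limsup_{t\to\infty}f(t)<\infty$, then
\[
\limsup_{t\to\infty}\|P(t)\|^2\le C\,\Y_\infty^{\frac2{2-\beta_2}}
|\vec a^{(1)}-\vec a^{(2)}|^{\frac4{2+\beta_1}}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Theorem \ref{main} with $D=0$, $\bar P=P$, and $\eps$ given by Lemma
\ref{coef}.
\end{proof}

\begin{remark}
In \cite[Theorem 5.2]{CHIK}, the exponent of $|\vec a^{(1)}-\vec a^{(2)}|$ is
$2/(2+\beta_1)$. In place of $\Y$ and $\Y_\infty$, that theorem has quantities
which are at least $\Y/2$ and $\Y_\infty/2$, and which contain additional
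gradient terms as in Remark \ref{compare}. Since $\mathcal R$ is bounded,
Theorem \ref{stab} implies both of its estimates.
\end{remark}

\end{document}
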